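\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\V}{\mathbb{V}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title[Independence of entropies of fibrations]{On independence of entropies of fibrations on a hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32. Secondary 57K20, 37E30, 11G50}

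\begin{document}

\begin{abstract}
We describe the linear relations among the entropies of the fibrations of a hyperbolic 3-manifold.
Two entropies have rational ratio exactly when the fibrations correspond under one of finitely many linear maps between slices of fibered cones.
After finitely many fibrations are discarded, these relations generate all relations over the algebraic numbers.
Consequently only boundedly many fibrations share a normalized entropy or a trace field.
In answer to a question of Masai, we give a finite criterion for the normalized entropy to determine fibered commensurability.
The independence holds for all pseudo-Anosov maps of entropy at most $|\chi|^{-1/2-\varepsilon}$ on large surfaces.
It comes from a theorem on algebraic numbers of small height in which the exponent $1/2$ is sharp.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a fibered hyperbolic 3-manifold with $b_1(M)\geq 2$.
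By Thurston \cite{Thu.norm}, the fibrations of $M$ correspond to the primitive integral classes $\omega$ in finitely many open cones in $H^1(M;\R)$, the \emph{fibered cones}.
Each $\omega$ has a pseudo-Anosov monodromy, with dilatation $\lambda(\omega)$, \emph{entropy} $\ent(\omega)=\log\lambda(\omega)$ and \emph{trace field} $K(\omega)=\Q(\lambda(\omega)+\lambda(\omega)^{-1})$.
All the dilatations in one cone are roots of specializations of a single polynomial \cite{McM}.
We ask how they are related to each other.

One relation comes from the fibered commensurability of Calegari, Sun and Wang \cite{CSW}.
Two fibrations are \emph{commensurable} if their foliations by fibers become isotopic in a common finite cover, and then their entropies have rational ratio.
Masai \cite{Mas} showed that commensurable fibrations of $M$ even have the same \emph{normalized entropy} $\|\omega\|\ent(\omega)$, where the Thurston norm $\|\omega\|$ equals $|\chi|$ of the fiber.
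He observed that the converse holds for the complement of the link $6^2_2$ and fails for the magic manifold, and asked for which manifolds it holds \cite[\S 3.2]{Mas}.

Fried \cite{Fri1} extended $\ent$ to a continuous function on each fibered cone, homogeneous of degree $-1$.
Our answer is in terms of the linear symmetries of this function.

\begin{defi}\label{def.sym}
Let $C$ and $C'$ be fibered cones of hyperbolic 3-manifolds $M$ and $M'$.
An \emph{entropy symmetry} from $C$ to $C'$ is a linear isomorphism $A:U\to U'$, defined over $\Q$, between rational subspaces of $H^1(M;\R)$ and $H^1(M';\R)$, such that
\[
A(U\cap C)=U'\cap C'\neq\emptyset\quad\text{and}\quad \ent(A\omega)=\ent(\omega)\ \text{ for }\omega\in U\cap C .
\]
Its \emph{rank} is $\dim U$.
It \emph{relates} a fibration $\omega\in U\cap C$ to the fibration on the ray through $A\omega$.
\end{defi}

\begin{thm}\label{thm.main}
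For every hyperbolic 3-manifold $M$ there are a finite set $\mathcal A$ of entropy symmetries between fibered cones of $M$ and a number $N$ with the following properties.
\begin{enumerate}
\item The ratio $\ent(\omega)/\ent(\omega')$ of the entropies of two fibrations is rational if and only if a member of $\mathcal A$ relates $\omega$ to $\omega'$. In this case we call $\omega$ and $\omega'$ \emph{related}.
\item The entropies of any family of pairwise unrelated fibrations of norm at least $N$ are linearly independent over $\Qb$.
\item Related fibrations have the same trace field. The trace fields of unrelated fibrations of norm at least $N$ have different normal closures.
\end{enumerate}
In particular, the number of fibrations of $M$ with a given normalized entropy, or with a given trace field, is bounded in terms of $M$ alone.
\end{thm}

The fibrations in the theorem may approach the boundary of a cone, and $N$ does not depend on the size of the family.

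Call an entropy symmetry $A:U\to U'$ between cones of $M$ \emph{isometric} if it preserves the Thurston norm on $U\cap C$.
Call it \emph{geometric} if there are finite coverings $p,q:\widetilde M\to M$ with $p^*=\pm q^*A$ on $U$.
The next theorem addresses Masai's question (see \S\ref{sec.sym} for the proof).

\begin{thm}\label{thm.norm}
Let $M$ be a hyperbolic 3-manifold.
There is a finite set $\mathcal I$ of isometric entropy symmetries such that two fibrations of $M$ have the same normalized entropy if and only if a member of $\mathcal I$ relates them.
The normalized entropy determines the commensurability class of a fibration of $M$ if and only if every member of $\mathcal I$ is geometric.
\end{thm}

Outside finitely many hyperplanes only the symmetries of rank $b_1(M)$ matter.
We find these for the magic manifold and for $6^2_2$ in Examples \ref{ex.magic} and \ref{ex.622}.

The independence in Theorem \ref{thm.main} extends far beyond a single 3-manifold.

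\begin{thm}\label{thm.short}
For every $\varepsilon>0$ there is $N$ with the following property.
Let $\phi_1,\dots,\phi_k$ be pseudo-Anosov automorphisms of surfaces $F_1,\dots,F_k$ such that
\[
|\chi(F_i)|\geq N\quad\text{and}\quad \log\lambda(\phi_i)\leq|\chi(F_i)|^{-1/2-\varepsilon}.
\]
If no two of the numbers $\log\lambda(\phi_i)$ have rational ratio, then they are linearly independent over $\Qb$.
\end{thm}

For comparison, the least entropy in genus $g$ has order $1/g$ \cite{Pen}.
Corollary \ref{cor.min} applies the theorem to these least entropies.

Both independence statements come from a result in number theory.
Let $\hgt$ be the absolute logarithmic Weil height.
We call an algebraic number $\alpha$ of degree $D\geq2$ \emph{$\theta$-small} if $\hgt(\alpha)\leq D^{-\theta}$ and no quotient of two distinct conjugates of $\alpha$ is a root of unity.

\begin{thm}\label{thm.small}
For every $\theta>1/2$ there is $D_0$ with the following property.
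Let $\alpha_1,\dots,\alpha_k$ be $\theta$-small numbers of degree at least $D_0$.
Suppose that for $i\neq j$ the number $\alpha_i$ is multiplicatively independent of each conjugate of $\alpha_j$.
Then $\alpha_1,\dots,\alpha_k$ are multiplicatively independent.
This is false for every $\theta<1/2$.
\end{thm}

Several facts about the dilatations in a fibered cone were known before.
The function $1/\ent$ is strictly concave on a fibered face \cite{Mat, McM}.
This bounds the level sets of the normalized entropy when $b_1=2$, but for $b_1\geq3$ the level sets are hypersurfaces and concavity does not limit their rational points.
Kin, Kojima and Takasawa \cite{KKT} found coincidences of normalized entropy on the magic manifold.
Sun \cite{Sun} showed that the minimum of the normalized entropy can occur at a transcendental point.
Landry, Minsky and Taylor \cite{LMT} described the closure of the set of dilatations in a cone, and Leininger, Rafi, Rouse, Shinkle and Verberne \cite{LRRSV} studied when $K(\omega)$ is totally real.
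To our knowledge it was not known that the entropies in a cone span an infinite-dimensional space over $\Q$, nor that a level set contains finitely many fibrations when $b_1\geq3$.

Theorem \ref{thm.main}(1) rests on a theorem of Bombieri and Zannier.
The induction in which we use it follows the treatment of common factors of sparse polynomials in \cite{FGS, ALS}.
Theorem \ref{thm.small} rests on the higher-dimensional Lehmer bound of Amoroso and David \cite{AD}.
The idea of applying that bound to tuples of conjugates, together with bounds for finite subgroups of $\mathrm{GL}_k(\Q)$, appears in \cite{AD} and \cite{AM}, where it forces a number of small height to have a large normal closure.
In \S\ref{sec.indep} we use the classification of finite simple groups to determine enough of the Galois group to handle arbitrarily many numbers at once.

\section{Preliminaries}\label{sec.prelim}
Surfaces are compact, connected and orientable, and their automorphisms preserve orientation.
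Hyperbolic 3-manifolds are connected, orientable and of finite volume, and we identify them with their compact cores.
A \emph{fibration} is a primitive integral class in an open fibered cone.

\subsection{Fibered cones}
For $\Theta=\sum a_g\,g$ in the group ring $\Z[H_1(M;\Z)/\mathrm{Tor}]$ and $y\in H^1(M;\R)$, we write $\Theta(e^y)=\sum a_ge^{y(g)}$.
For integral $\omega$ we write $\Theta^\omega(t)=\sum a_gt^{\omega(g)}$.

\begin{thm}[\cite{Thu.norm}, \cite{Fri1}, {\cite[\S 5]{McM}}]\label{thm.cone}
Let $C$ be a fibered cone of a hyperbolic 3-manifold.
\begin{enumerate}
\item On $C$ the Thurston norm agrees with a rational linear function.
\item The entropy extends to a positive real analytic function on $C$, homogeneous of degree $-1$, which tends to infinity at $\partial C$. The function $1/\ent$ is strictly concave on $\{\omega\in C\mid\|\omega\|=1\}$.
\item There is an element $\Theta$ of the group ring, the Teichm\"uller polynomial, such that for every fibration $\omega\in C$ the polynomial $\Theta^\omega$ is nonzero and has $\lambda(\omega)$ as a root of largest modulus.
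\end{enumerate}
\end{thm}

By homogeneity, for every rational $\omega\in C$ we have
\begin{equation}\label{eq.largest}
\ent(\omega)=\max\{s\in\R\mid\Theta(e^{s\omega})=0\}.
\end{equation}

\subsection{Heights}
Let $\V=\Qb^\times\otimes\Q$ be the multiplicative group of algebraic numbers modulo roots of unity.
We regard it as a vector space over $\Q$ and write it additively.
Multiplicative independence in $\Qb^\times$ is linear independence in $\V$.
The height is a norm on $\V$, invariant under $\Gal(\Qb/\Q)$.

By Northcott's theorem, there are finitely many numbers of bounded degree and height.
If $\alpha\neq0$ is a root of a nonzero Laurent polynomial $\sum c_it^i$ over $\Z$, then
\begin{equation}\label{eq.mahler}
\deg(\alpha)\hgt(\alpha)\leq\log\textstyle\sum|c_i|.
\end{equation}
See \cite[Chapter 1]{BG} for these facts.
We need three deeper results.

\begin{thm}[Bombieri--Zannier; {\cite[Appendix]{Sch}}, {\cite[Theorem 4.1]{BMZ}}]\label{thm.BZ}
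Let $P$ and $P'$ be coprime Laurent polynomials in $l$ variables over $\Qb$.
There is a finite set $E\subset\Z^l\setminus\{0\}$ with the following property.
If $a\in\Z^l$, if $\xi\in\mathbb C^\times$ is not a root of unity, and if $P$ and $P'$ both vanish at $(\xi^{a_1},\dots,\xi^{a_l})$, then $a$ is orthogonal to an element of $E$.
\end{thm}

\begin{thm}[Amoroso--David \cite{AD}, in the form of {\cite[Corollary 1.6]{AV}}]\label{thm.AD}
If $\alpha_1,\dots,\alpha_k$ are multiplicatively independent and generate a number field of degree $d$, then
\[
\hgt(\alpha_1)\cdots\hgt(\alpha_k)\geq d^{-1}(1050\,k^5\log 3d)^{-k^2(k+1)^2}.
\]
\end{thm}

\begin{thm}[Baker {\cite[Theorem 2.1]{Bak}}]\label{thm.Baker}
Logarithms of algebraic numbers that are linearly independent over $\Q$ are linearly independent over $\Qb$.
\end{thm}

\subsection{Dilatations}
An algebraic unit $\lambda>1$ is \emph{bi-Perron} if its conjugates other than $\lambda^{\pm1}$ lie in the annulus $\lambda^{-1}<|z|<\lambda$.
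The dilatation of a pseudo-Anosov automorphism of $F$ is bi-Perron \cite{Fri2}.
Its degree is at most the dimension of the Teichm\"uller space of $F$, and hence at most $3|\chi(F)|$ (see \cite{Thu}).

\begin{lem}\label{lem.perron}
Let $\lambda$ and $\mu$ be bi-Perron.
\begin{enumerate}
\item We have $\hgt(\lambda)\leq\log\lambda$, and no quotient of two distinct conjugates of $\lambda$ is a root of unity.
\item The stabilizer in $\Gal(\Qb/\Q)$ of the line in $\V$ spanned by $\lambda$ is the group $\Gal(\Qb/\Q(\lambda+\lambda^{-1}))$.
\item If a conjugate of $\lambda$ and $\mu$ are multiplicatively dependent, then $\log\lambda/\log\mu$ is rational.
\end{enumerate}
\end{lem}
\begin{proof}
The height bound holds because $\lambda$ is an algebraic integer whose conjugates have modulus at most $\lambda$.
If $\sigma(\lambda)=\zeta\lambda^{\pm1}$ with $\zeta$ a root of unity, then $|\sigma(\lambda)|=\lambda^{\pm1}$, so $\zeta=1$.
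This gives the rest of (1).
It also gives (2), since an automorphism that preserves a line of $\V$ preserves the height and so acts on the line by $\pm1$.

For (3), let $\sigma(\lambda)^a=\mu^b$ with $a,b\neq0$.
The maximum of $\bigl|\log|z|\bigr|$ over the conjugates $z$ of this number equals both $|a|\log\lambda$ and $|b|\log\mu$.
\end{proof}

\section{Entropy symmetries and normalized entropy}\label{sec.sym}
In this section we prove Theorem \ref{thm.main}(1) and Theorem \ref{thm.norm}.

\subsection{Entropies with rational ratio}
We allow the two fibrations to lie on different manifolds.

\begin{prop}\label{prop.ratio}
Let $C$ and $C'$ be fibered cones of hyperbolic 3-manifolds $M$ and $M'$.
There is a finite set of entropy symmetries from $C$ to $C'$ such that, for fibrations $\omega\in C$ and $\omega'\in C'$, the ratio $\ent(\omega)/\ent(\omega')$ is rational if and only if one of them relates $\omega$ to $\omega'$.
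\end{prop}
\begin{proof}
Let $\pi$ and $\pi'$ be the two projections of $H^1(M;\R)\times H^1(M';\R)$.
For a rational subspace $L$ of this product, put $L^+=L\cap(C\times C')$, an open convex cone in $L$.
Call $y\in C\times C'$ \emph{balanced} if $\ent(\pi y)=\ent(\pi'y)$.
Call $L$ balanced if $L^+$ is nonempty and all its points are balanced.

We show by induction on $l=\dim L$ that the rational balanced points of $L$ lie in a finite union of balanced rational subspaces.
We may assume that $L^+$ is nonempty and that $L$ is not balanced.
Choose coordinates $y_1,\dots,y_l$ in which the integral points of $L$ form $\Z^l$, and put $e^y=(e^{y_1},\dots,e^{y_l})$.
The Teichm\"uller polynomials $\Theta$ and $\Theta'$ of the two cones give integral Laurent polynomials $P$ and $P'$ with
\[
P(e^y)=\Theta(e^{\pi y}),\qquad P'(e^y)=\Theta'(e^{\pi'y})\qquad(y\in L).
\]
By \eqref{eq.largest} they are nonzero, and by continuity $P(e^{\ent(\pi y)y})=0$ for all $y\in L^+$.
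The entropy is real analytic and $L^+$ is connected.
So a single factor $R$ of $P$, irreducible over $\Q$, satisfies $R(e^{\ent(\pi y)y})=0$ for all $y\in L^+$.
Choose a factor $R'$ of $P'$ in the same way.

Suppose that $R$ and $R'$ agree up to a unit.
Then $P(e^{\ent(\pi'y)y})=0$, and \eqref{eq.largest} gives $\ent(\pi'y)\leq\ent(\pi y)$ for rational $y\in L^+$.
The reverse inequality holds by symmetry.
Thus $L$ is balanced, contrary to our assumption.
Therefore $R$ and $R'$ are coprime.

Let $y\in L^+$ be rational and balanced.
After scaling we may assume that $y\in\Z^l$.
With $\xi=e^{\ent(\pi y)}>1$, the point $(\xi^{y_1},\dots,\xi^{y_l})$ is a common zero of $R$ and $R'$.
By Theorem \ref{thm.BZ}, $y$ lies in one of finitely many rational hyperplanes of $L$.
The induction hypothesis applies to each of them, which completes the induction.

Next we show that a balanced subspace $L$ is the graph of an entropy symmetry.
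Suppose that $(0,v)\in L$ with $v\neq0$, and take $y\in L^+$.
Then $\ent(\pi'y+sv)=\ent(\pi y)$ for small $|s|$, so the entropy is constant on a segment in $C'$.
By homogeneity this segment does not lie on a ray, and $1/\ent$ is linear on the sector that it spans.
This contradicts strict concavity.
Hence $\pi$ is injective on $L$, and likewise $\pi'$ is.
So $L$ is the graph of a rational isomorphism $A:U\to U'$.

If $\pi(L^+)\neq U\cap C$, then some point $\omega\in U\cap C$ lies in the boundary of $\pi(L^+)$ in $U$, and $A\omega\in\partial C'$.
As a point of $\pi(L^+)$ tends to $\omega$, its entropy stays bounded, while the entropy of its image tends to infinity.
This is impossible because $L$ is balanced.
Thus $\pi(L^+)=U\cap C$, and likewise $\pi'(L^+)=U'\cap C'$.

Finally, if $\ent(\omega)/\ent(\omega')=c\in\Q$, then $(\omega,\omega'/c)$ is a rational balanced point.
So one of the finitely many symmetries obtained from the whole product relates $\omega$ to $\omega'$.
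The converse follows from homogeneity.
\end{proof}

Taking the union over all pairs of fibered cones of $M$, we obtain the set $\mathcal A$ and Theorem \ref{thm.main}(1).
Each fibration is related to at most $|\mathcal A|$ fibrations.

\subsection{Normalized entropy}
We use the theorem that each commensurability class of hyperbolic fibrations has a unique minimal orbifold element, which is covered by every member of the class.
See \cite[Theorem 3.1]{CSW}, and \cite[Theorem 1.5]{Mas} for the cusped case.

\begin{lem}\label{lem.geom}
Let $A:U\to U'$ be an isometric entropy symmetry between fibered cones of $M$.
If $A$ is geometric, then the fibrations that it relates are commensurable.
If $A$ is not geometric, then outside finitely many proper subspaces of $U$ it relates each fibration to one that is not commensurable with it.
\end{lem}
\begin{proof}
If $p^*\omega=\pm q^*A\omega$, then the two pulled back fibrations of $\widetilde M$ have proportional classes, so their foliations are isotopic.
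This proves the first statement.

Now let $\omega$ and $\omega'$ be commensurable fibrations of $M$.
Both cover the minimal element of their class.
Volumes of hyperbolic 3-orbifolds have a universal positive lower bound, so the two coverings have degree at most a constant $d$ depending only on $M$.
A component of their fiber product gives coverings $p,q:\widetilde M\to M$ of degree at most $d$ for which $p^*\omega$ and $q^*\omega'$ are proportional.
The group $\pi_1(M)$ has finitely many subgroups of index at most $d$.
By Mostow--Prasad rigidity there are finitely many isomorphisms between them up to inner automorphisms.
So the pair $(p^*,q^*)$ may be taken from a finite list depending only on $M$.

Suppose that $A$ relates $\omega$ to $\omega'$, so that $p^*\omega=c\,q^*A\omega$ for some $c$.
The coverings $p$ and $q$ have the same degree, by comparison of volumes, and pulling back multiplies the norm of a fibered class by the degree.
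Since $A$ is isometric, $c=\pm1$.
Hence $\omega$ lies in the kernel of one of finitely many maps $p^*\mp q^*A$ on $U$.
If $A$ is not geometric, all these kernels are proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.norm}]
Let $A:U\to U'$ in $\mathcal A$ go from $C$ to $C'$.
Let $\nu$ and $\nu'$ be the linear functions that give the norm on $C$ and $C'$.
Restrict $A$ to the subspace where $\nu'\circ A=\nu$, provided that this subspace meets $C$.
The restrictions are isometric entropy symmetries, and we let $\mathcal I$ be the set of them.

The normalized entropy is constant on rays, so fibrations related by a member of $\mathcal I$ have the same normalized entropy.
Conversely, if $\omega$ and $\omega'$ have the same normalized entropy, then their entropies have rational ratio, and some $A\in\mathcal A$ relates them.
From $\ent(A\omega)=\ent(\omega)$ we get $\|A\omega\|=\|\omega\|$.
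So the restriction of $A$ relates them too.

The last statement follows from Lemma \ref{lem.geom}, because finitely many proper subspaces of $U$ cannot contain all the fibrations in $U\cap C$.
\end{proof}

\begin{ex}\label{ex.magic}
Let $M$ be the magic manifold.
In the coordinates $(x,y,z)$ of \cite[\S1.4]{KKT}, one fibered cone is $C=\{x>0,\ y>0,\ x>z,\ y>z\}$.
On $C$ the norm is $x+y-z$, and the dilatation is the largest real root of
\[
t^{x+y-z}-t^x-t^y-t^{x-z}-t^{y-z}+1 .
\]
Put $2w=x+y-z$, $2u=x-y+z$ and $2v=x-y-z$.
Then $C=\{w>|u|,\ w>|v|\}$, the norm is $2w$, and the entropy is the positive solution $s$ of
\[
\cosh(sw)=\cosh(su)+\cosh(sv).
\]
So the eight signed permutations of $(u,v)$ are isometric entropy symmetries.
There are no others of rank $3$ from $C$ to itself.
Indeed, after composition with one of the eight, such a symmetry preserves each of the four edges of $C$.
It is then a scalar, and the scalar is $1$ by homogeneity.

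By the formulas for the boundary slopes in \cite[\S1.4]{KKT}, the classes that vanish on one of the three cusps form the lines spanned by
\[
(w,u,v)=(1,-1,0),\quad(1,0,1),\quad(0,1,1).
\]
A class vanishes on a cusp if and only if its pullback vanishes on a cusp above it.
So a geometric symmetry of rank $3$ permutes these lines.
Only two of the eight symmetries do so.

Hence, for a fibration $\omega\in C$ outside finitely many planes, exactly eight fibrations in $C$ have the same normalized entropy as $\omega$.
They fall into at least four commensurability classes.
\end{ex}

\section{Independence of entropies}\label{sec.indep}
In this section we prove Theorems \ref{thm.small} and \ref{thm.short} and the rest of Theorem \ref{thm.main}.

\subsection{Permutation groups with large orbits}
Let $\Gamma$ be a finite group of automorphisms of a vector space $V$ over $\Q$.
Let $X$ be a $\Gamma$-orbit of lines in $V$, let $n=|X|$, and let $G$ be the permutation group induced on $X$.
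We say that $X$ is \emph{$(\vartheta,K)$-spread} if, for each $k\leq K$, every $k$-tuple of linearly independent lines in $X$ has a $G$-orbit of size at least $n^{k\vartheta}$.
Note that two distinct lines are always independent.

\begin{prop}\label{prop.group}
For $1/2<\vartheta<1$ there are $K$ and $n_0$ with the following property.
If $X$ is $(\vartheta,K)$-spread and $n\geq n_0$, then $X$ has a $G$-invariant partition into blocks $B_1,\dots,B_r$ of size $m>\sqrt n$ such that
\[
G\supset\Alt(B_1)\times\dots\times\Alt(B_r).
\]
\end{prop}

By Minkowski's theorem \cite{Ser}, a finite subgroup of $\mathrm{GL}_k(\Q)$ has order dividing $(2k)!$, and the prime factors of its order are at most $k+1$.
We use this in the following form.
\begin{itemize}
\item[(M)] Suppose that $H\leq G$ preserves a set $Y\subset X$ whose lines span a space of dimension $k$. Then the group induced by $H$ on $Y$ has order at most $(2k)!$, and the prime factors of its order are at most $k+1$.
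\end{itemize}

We also use two standard facts about a finite simple group $T$ of Lie type; see \cite[Theorems 2.1.4, 5.2.2 and 5.3.9]{KL}.
Let $P(T)$ be the least degree of a nontrivial action of $T$.
Fix an integer $s\geq3$ with $(140s)!<2^{s(s-1)/2}$.
\begin{itemize}
\item[(L1)] If $T$ is exceptional, or classical with natural module of dimension at most $4s$, then $|\Aut T|\leq P(T)^c$ for an absolute constant $c$.
\item[(L2)] If $T$ is classical with natural module $\mathbb F_q^d$ and $d>4s$, then $P(T)\geq q^{d/4}$. Moreover $\Aut T$ is generated by conjugations by semilinear maps and, in the linear case, the inverse transpose.
\end{itemize}
In (L2) the number $q$ is the size of the field of the natural module, so it is a square in the unitary case.

\begin{lem}\label{lem.prim}
For $1/2<\vartheta<1$ there are $K$ and $n_0$ such that, if $X$ is $(\vartheta,K)$-spread, $n\geq n_0$ and $G$ is primitive, then $G\supset\Alt(X)$.
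\end{lem}
\begin{proof}
Choose a prime $p$ with $(p-1)\vartheta-2>p/2$.
Then choose $K$ with
\[
K\geq\max(70s,p),\qquad K\vartheta>c+2,\qquad K\vartheta>\lceil4\log_2K\rceil+1 .
\]
Throughout the proof $n$ is large in terms of these choices.
Let $N$ be a minimal normal subgroup of $G$.
It is transitive because $G$ is primitive.

\smallskip
\emph{Step 1: $N$ is not abelian.}
Suppose otherwise.
Then $N$ acts regularly and is elementary abelian of order $n$ and some prime exponent $\ell$.
The $\Gamma$-orbit of a nonzero vector in a line of $X$ meets each line $x\in X$ in a vector $v_x$ that is unique up to sign.
The tensors $w_x=v_x\otimes v_x$ are distinct, and $G$ acts linearly on their span, permuting them as it permutes $X$.

Fix $x$ and decompose $w_x$ over $\mathbb C$ into eigenvectors of $N$.
Let $\Xi$ be the set of characters that occur.
The stabilizer of $w_x$ in $N$ is trivial, so $n\leq\ell^{|\Xi|}$.
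Since $w_x$ is rational, $\Xi$ is closed under Galois conjugation, so $|\Xi|\geq\ell-1$.
Thus $n\leq(|\Xi|+1)^{|\Xi|}$, and we may choose $K^2$ distinct characters in $\Xi$.

Two distinct characters differ on at least half of $N$.
So, given any set of pairs of distinct characters, some element of $N$ separates at least half of the pairs.
Hence there are $u=\lceil4\log_2K\rceil$ elements $g_1,\dots,g_u\in N$ such that our $K^2$ characters have distinct restrictions to $H=\langle g_1,\dots,g_u\rangle$.
Then $Hw_x$ spans a space of dimension at least $K^2$.
This space lies in the tensor square of the span of the lines in $Hx$.
Therefore $Hx$ contains $K$ independent lines.

The image of this $K$-tuple under $\gamma\in G$ is determined by $\gamma x$ and the elements $\gamma g_i\gamma^{-1}\in N$.
So $n^{K\vartheta}\leq n^{u+1}$, contrary to the choice of $K$.

\smallskip
\emph{Step 2: a counting inequality.}
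Now $N=T_1\times\dots\times T_t$, with each $T_i$ isomorphic to a nonabelian simple group $T$.
We have $t\leq2\log_2n$.
To see this, note that the orbits of a product of some of the factors all have the same size.
If such a product is intransitive, adjoining a suitable factor at least doubles this size.
So some product of at most $\log_2n$ factors is transitive.
The product of the other factors centralizes it, hence acts freely and has order at most $n$.

For $H\leq T_1$, let $e(H)$ be the number of distinct restrictions to $H$ of automorphisms of $T_1$.
Suppose that an orbit $Hx$ contains $k\leq K$ independent lines.
The image of this $k$-tuple under $\gamma\in G$ is determined by $\gamma x$ and the map $h\mapsto\gamma h\gamma^{-1}$ on $H$.
That map is the restriction of an isomorphism from $T_1$ to some $T_j$.
Therefore
\begin{equation}\label{eq.key}
n^{k\vartheta}\leq n\,t\,e(H)\leq n^2e(H).
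\end{equation}
Taking $H$ cyclic and $k=2$, we get $t|T|\geq n^{2\vartheta-1}$.
So $|T|$ tends to infinity with $n$.
By the classification of finite simple groups, $T$ is alternating or of Lie type.

\smallskip
\emph{Step 3: $T$ is not of Lie type.}
Note that $P(T)\leq n$.
In the case (L1), take $H=T_1$.
By (M), a nontrivial orbit of $T_1$ contains $K$ independent lines.
Then \eqref{eq.key} gives $K\vartheta\leq c+2$, a contradiction.

In the case (L2), let $\mathrm{SL}_s(q)$ act naturally on a totally singular subspace of dimension $s$, dually on a subspace paired with it, and trivially on the orthogonal complement of their sum.
In the linear case let it act on any subspace of dimension $s$ and trivially on a complement.
Let $H$ be its image in $T_1$.
The group $\mathrm{SL}_s(q)$ is generated by two elements, and they act by matrices $g$ with $\operatorname{rank}(g-1)\leq2s$.
There are at most $q^{4sd}$ such matrices, and the automorphisms listed in (L2) preserve the rank condition.
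Hence
\[
e(H)\leq q^{8sd}\leq n^{32s}.
\]
On a nontrivial orbit, $H$ induces a group of order at least $|\mathrm{PSL}_s(q)|\geq2^{s(s-1)/2}$.
By (M) and the choice of $s$, the orbit contains $70s$ independent lines.
Then \eqref{eq.key} gives $35s<70s\vartheta\leq32s+2$, a contradiction.

\smallskip
\emph{Step 4: the alternating case.}
Thus $T\cong A_m$ with $m$ large.
Let $H$ be generated by a $p$-cycle, so that $e(H)\leq m^p$.
By (M), a nontrivial orbit of $H$ contains $p-1$ independent lines.
So \eqref{eq.key} gives
\[
m\geq n^{((p-1)\vartheta-2)/p}.
\]
The exponent exceeds $1/2$, and therefore $n<m(m-1)/2$.
Every proper subgroup of $A_m$ of index less than $m(m-1)/2$ is a point stabilizer \cite[Theorem 5.2A]{DM}.
So every orbit of $T_1$ has size $m$ and carries the natural action.

If $t\geq2$, then $T_2$ permutes the orbits of $T_1$.
There are fewer than $m$ of them, so $T_2$ preserves each one.
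It centralizes the alternating group of each orbit, so it acts trivially, which is absurd.
Hence $t=1$ and $n=m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.group}]
Take $K$ at least as large as in Lemma \ref{lem.prim}, with $\vartheta-1/K>1/2$.
We first show that
\begin{equation}\label{eq.block}
\text{every block of $G$ with more than one element has more than $\sqrt n$ elements.}
\end{equation}
Let $B$ be a block of size $m>1$.
A $k$-tuple in $B$ has an orbit of size at most $nm^{k-1}$.
The case $k=2$ gives $m\geq n^{2\vartheta-1}$.
The stabilizer $G_B$ is transitive on $B$, so for large $n$ fact (M) shows that $B$ contains $K$ independent lines.
The case $k=K$ then gives $m\geq n^{\vartheta-1/K}>\sqrt n$.

Now let $B$ be a smallest block with more than one element, possibly $B=X$.
Let $m=|B|$, and let $B_1,\dots,B_r$ be the translates of $B$.
Then $r=n/m<\sqrt n<m$, and $G_B$ is primitive on $B$.
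For $2\leq k\leq K$, an independent $k$-tuple in $B$ has a $G_B$-orbit of size at least $n^{k\vartheta}/r\geq m^{k\vartheta}$.
So $B$ is $(\vartheta,K)$-spread.
By Lemma \ref{lem.prim}, the group induced by $G_B$ on $B$ contains $\Alt(B)$.

Let $G_0$ be the kernel of the action of $G$ on the set of blocks.
Since $|G_B/G_0|\leq r!<m!/2$, the group $G_0$ acts nontrivially on $B$.
It is normal in $G_B$, so the group that it induces on $B$ contains $\Alt(B)$.
Hence $S=[G_0,G_0]$ is a subgroup of $\prod\Alt(B_i)$ that projects onto every factor.

A proper subgroup with this property projects to the graph of an isomorphism between two of the factors, because the factors are nonabelian and simple.
As $m>6$, that isomorphism comes from a bijection between two blocks.
Then there would be $x\neq y$ with equal stabilizers $S_x=S_y$.
But the classes of the relation $S_x=S_y$ are blocks of $G$, and each meets each $B_i$ at most once.
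They have size at most $r<\sqrt n$, so by \eqref{eq.block} they are single points.
Therefore $S=\prod\Alt(B_i)$.
\end{proof}

\subsection{Numbers of small height}
Fix $\theta>1/2$ and choose $\vartheta$ with $1/2<\vartheta<\min(\theta,1)$.
Let $K$ be given by Proposition \ref{prop.group}.
For a $\theta$-small number $\alpha$, let $X(\alpha)$ be the set of lines in $\V$ spanned by its conjugates.
Let $G(\alpha)$ be the permutation group induced on $X(\alpha)$ by $\Gal(\Qb/\Q)$.
Distinct conjugates of $\alpha$ give distinct nonzero vectors of the same norm, so each line contains at most two of them.
In particular $\deg(\alpha)/2\leq|X(\alpha)|\leq\deg(\alpha)$.

\begin{lem}\label{lem.spread}
Let $k\leq K$, and let $\alpha_1,\dots,\alpha_k$ be $\theta$-small numbers whose degrees are large in terms of $\theta$, $\vartheta$ and $K$.
If lines $x_i\in X(\alpha_i)$ are linearly independent, then the Galois orbit of $(x_1,\dots,x_k)$ has size at least $\bigl(\prod|X(\alpha_i)|\bigr)^\vartheta$.
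\end{lem}
\begin{proof}
Choose a conjugate $\beta_i$ of $\alpha_i$ spanning $x_i$.
Let $d$ be the degree of $\Q(\beta_1,\dots,\beta_k)$, and let $\Delta=\prod\deg(\alpha_i)$, so that $d\leq\Delta$.
The orbit in question has size at least $d/2^k$.
By Theorem \ref{thm.AD},
\[
d\geq\Delta^\theta(1050\,k^5\log3\Delta)^{-k^2(k+1)^2}.
\]
This is at least $2^k\Delta^\vartheta$ for large $\Delta$.
\end{proof}

From now on the degrees are assumed to be large in terms of $\theta$.
By Lemma \ref{lem.spread}, $X(\alpha)$ is $(\vartheta,K)$-spread.
So Proposition \ref{prop.group} gives $r$ blocks of size $m=m(\alpha)>r$ and a normal subgroup $S(\alpha)=\prod\Alt(B_i)$ of $G(\alpha)$.
We may assume $m>6$.
The subgroup $S(\alpha)$ has three properties.
\begin{itemize}
\item[(a)] Every nontrivial normal subgroup of $G(\alpha)$ contains $S(\alpha)$. Indeed $S(\alpha)$ is a minimal normal subgroup, since its simple factors are permuted transitively, and its centralizer is trivial.
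\item[(b)] The quotient $G(\alpha)/S(\alpha)$ embeds in the wreath product of $\Z/2$ by the symmetric group on $r$ letters. So it has no subquotient $A_{m'}$ with $m'\geq m$.
\item[(c)] The map $x\mapsto S(\alpha)_x$ is a bijection from $X(\alpha)$ onto the set of subgroups of index $m$ in $S(\alpha)$. Indeed, by comparison of orders, a transitive action of $S(\alpha)$ of degree $m$ factors through one simple factor, and is then the natural action.
\end{itemize}

\begin{lem}\label{lem.kernel}
Let $\alpha$ and $\beta$ be $\theta$-small numbers of large degree with $m(\alpha)\geq m(\beta)$.
Suppose that every element of $\Gal(\Qb/\Q)$ that acts trivially on $X(\beta)$ acts trivially on $X(\alpha)$.
Then $X(\alpha)=X(\beta)$.
\end{lem}
\begin{proof}
The hypothesis gives a surjection $\rho:G(\beta)\to G(\alpha)$ compatible with the Galois actions.
If $\rho$ had a kernel, then by (a) the group $G(\alpha)$ would be a quotient of $G(\beta)/S(\beta)$.
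This contradicts (b).
So $\rho$ is an isomorphism.
By (a) it takes $S(\beta)$ onto $S(\alpha)$, and hence $m(\alpha)=m(\beta)$.
By (c) it induces a Galois equivariant bijection $f:X(\beta)\to X(\alpha)$.

Let $n$ be the common size of these sets, and let $x\in X(\beta)$.
The orbit of $(x,f(x))$ has size $n$.
If $x\neq f(x)$, then Lemma \ref{lem.spread} gives $n\geq n^{2\vartheta}$, which is false.
So the two orbits of lines meet, and they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.small}]
Suppose that there is a relation $\sum c_i\alpha_i=0$ in $\V$.
Discarding terms, we may assume that all $c_i$ are nonzero, and then $k\geq2$.
Order the numbers so that $m(\alpha_1)$ is the largest.
Let $N_j$ be the kernel of the action of $\Gal(\Qb/\Q)$ on $X(\alpha_j)$.

For $j\geq2$ the hypothesis says that $X(\alpha_j)\neq X(\alpha_1)$.
By Lemma \ref{lem.kernel}, the image of $N_j$ in $G(\alpha_1)$ is nontrivial.
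By (a) it contains $S(\alpha_1)$.
If the images of two normal subgroups $N$ and $N'$ contain the perfect group $S(\alpha_1)$, then so does the image of $[N,N']$, and hence that of $N\cap N'$.
By induction, the image of $N_2\cap\dots\cap N_k$ contains $S(\alpha_1)$.

Choose $\sigma\in N_2\cap\dots\cap N_k$ acting on $X(\alpha_1)$ as a $3$-cycle that moves the line of $\alpha_1$.
For $j\geq2$ we have $\sigma\alpha_j=\pm\alpha_j$ in $\V$, so $\sigma^2\alpha_j=\alpha_j$.
Applying $\sigma^2$ to the relation gives $\sigma^2\alpha_1=\alpha_1$ in $\V$.
But $\sigma^2$ moves the line of $\alpha_1$.
This contradiction proves the first assertion.

For the second, take a fibered cone of dimension at least $2$ and a closed subcone with nonempty interior on which the normalized entropy is at most some constant $a$.
The number of fibrations in the subcone with norm between $R$ and $2R$ tends to infinity with $R$.
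By Proposition \ref{prop.ratio}, for large $R$ two of them have dilatations $\lambda$ and $\lambda'$ with $\log\lambda/\log\lambda'$ irrational.

The numbers $\lambda$, $\lambda'$ and $\lambda\lambda'$ are bi-Perron.
Their heights are at most $2a/R$ and their degrees are at most $36R^2$.
So each satisfies $\hgt\leq12a\deg^{-1/2}$.
By Northcott's theorem their degrees tend to infinity with $R$.
Hence, for any $\theta<1/2$, they are $\theta$-small when $R$ is large.
By Lemma \ref{lem.perron}(3) they satisfy the pairwise hypothesis, yet they are multiplicatively dependent.
\end{proof}

\subsection{Entropies and trace fields}
We now return to fibrations.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Part (1) was proved in \S\ref{sec.sym}.
The sum of the absolute values of the coefficients of $\Theta^\omega$ is at most the corresponding sum for $\Theta$.
There are finitely many fibered cones, so \eqref{eq.mahler} gives a constant $c_M$ with
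\[
\deg(\lambda(\omega))\,\hgt(\lambda(\omega))\leq c_M
\]
for every fibration $\omega$ of $M$.
By Lemma \ref{lem.perron}(1), $\lambda(\omega)$ is $3/4$-small once its degree is at least $c_M^4$.

By Northcott's theorem, only finitely many of these dilatations have degree below a given bound.
By (1), each belongs to at most $|\mathcal A|$ fibrations.
So we may choose $N$ such that, whenever $\|\omega\|\geq N$, the number $\lambda(\omega)$ is $3/4$-small and its degree is large enough for Theorem \ref{thm.small} and Lemma \ref{lem.kernel}.

By Lemma \ref{lem.perron}(3), the dilatations of pairwise unrelated fibrations satisfy the pairwise hypothesis of Theorem \ref{thm.small}.
If the norms are at least $N$, they are therefore multiplicatively independent.
Theorem \ref{thm.Baker} now gives (2).

The dilatations of related fibrations span the same line of $\V$.
By Lemma \ref{lem.perron}(2) their trace fields are equal.
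The same lemma shows that the normal closure of $K(\omega)$ is the fixed field of the kernel of the action on $X(\lambda(\omega))$.
Suppose that two fibrations of norm at least $N$ give the same normal closure.
Then Lemma \ref{lem.kernel} gives $X(\lambda(\omega))=X(\lambda(\omega'))$, and the fibrations are related by Lemma \ref{lem.perron}(3).
This proves (3).

The final assertion follows, since there are finitely many fibrations of norm less than $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.short}]
Let $D_i$ be the degree of $\lambda(\phi_i)$.
Since $D_i\leq3|\chi(F_i)|$, we have
\[
\hgt(\lambda(\phi_i))\leq|\chi(F_i)|^{-1/2-\varepsilon}\leq(D_i/3)^{-1/2-\varepsilon}.
\]
The first inequality and Northcott's theorem show that $D_i$ is large when $N$ is large.
The second then shows that $\lambda(\phi_i)$ is $\theta$-small with $\theta=(1+\varepsilon)/2$.
Now apply Lemma \ref{lem.perron}(3), Theorem \ref{thm.small} and Theorem \ref{thm.Baker}.
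\end{proof}

\begin{cor}\label{cor.min}
Let $\delta_g$ be the least dilatation of a pseudo-Anosov automorphism of the closed surface of genus $g$.
There is $c>0$ such that, for every $G\geq2$, the numbers $\log\delta_2,\dots,\log\delta_G$ span a space of dimension at least $cG$ over $\Qb$.
\end{cor}
\begin{proof}
The sequence $g\log\delta_g$ is bounded \cite{Pen}.
By Farb, Leininger and Margalit \cite{FLM}, the minimizing automorphisms, punctured at their singularities, are monodromies of fibrations on finitely many hyperbolic 3-manifolds.
Different genera give different fibrations.
By Proposition \ref{prop.ratio} there is $B$ such that, for each $g$, the ratio $\log\delta_g/\log\delta_{g'}$ is rational for at most $B$ values of $g'$.
Theorem \ref{thm.short} with $\varepsilon=1/4$ applies to all large genera, and the corollary follows.
\end{proof}

\begin{ex}\label{ex.622}
Let $M=S^3\setminus6^2_2$.
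Its norm ball is a square, every symmetry of which is induced by a homeomorphism \cite[\S3.2]{Mas}.
On the fibered cone $C=\{(a,b)\mid b>|a|\}$, the dilatation is the largest real root of
\[
t^{2b}-t^{b+a}-t^b-t^{b-a}+1,
\]
by \cite{McM}.
With $x=b+a$ and $y=b-a$, the level set $\{\ent=1\}$ is the curve $\sinh(x/2)\sinh(y/2)=1/4$.
On this curve $y\sim e^{-x/2}$ as $x\to\infty$.

After composition with homeomorphisms, an entropy symmetry of rank $2$ preserves $C$ and both of its edges.
It then has the form $(x,y)\mapsto(c_1x,c_2y)$, and the asymptotics force $c_1=c_2=1$.
So all symmetries of rank $2$ come from homeomorphisms.
The members of $\mathcal A$ of rank $1$ involve only finitely many fibrations.

Therefore, apart from finitely many fibrations, the trace field is a complete invariant of a fibration of $M$ up to homeomorphism.
If we choose one of the remaining fibrations from each homeomorphism class, their entropies are linearly independent over $\Qb$.
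\end{ex}

\begin{rmk}
The product $\lambda\lambda'$ in the proof of Theorem \ref{thm.small} is a bi-Perron unit, but we have not realized it as a dilatation on a surface of size comparable to its degree.
So the sharpness of the exponent $1/2$ is proved for Theorem \ref{thm.small} only.
Whether it is sharp in Theorem \ref{thm.short} remains open.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AD} F. Amoroso and S. David,
Le probl\`eme de Lehmer en dimension sup\'erieure,
J. Reine Angew. Math. 513 (1999), 145--179.
\bibitem{ALS} F. Amoroso, L. Leroux and M. Sombra,
Overdetermined systems of sparse polynomial equations,
Found. Comput. Math. 15 (2015), 53--87.
\bibitem{AM} F. Amoroso and D. Masser,
Lower bounds for the height in Galois extensions,
Bull. London Math. Soc. 48 (2016), 1008--1012.
\bibitem{AV} F. Amoroso and E. Viada,
Small points on rational subvarieties of tori,
Comment. Math. Helv. 87 (2012), 355--383.
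\bibitem{Bak} A. Baker,
Transcendental number theory,
Cambridge University Press, 1975.
\bibitem{BG} E. Bombieri and W. Gubler,
Heights in Diophantine geometry,
Cambridge University Press, 2006.
\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier,
Anomalous subvarieties: structure theorems and applications,
Int. Math. Res. Not. (2007), rnm057.
\bibitem{CSW} D. Calegari, H. Sun and S. Wang,
On fibered commensurability,
Pacific J. Math. 250 (2011), 287--317.
\bibitem{DM} J. D. Dixon and B. Mortimer,
Permutation groups,
Graduate Texts in Mathematics 163, Springer, 1996.
\bibitem{FLM} B. Farb, C. J. Leininger and D. Margalit,
Small dilatation pseudo-Anosov homeomorphisms and 3-manifolds,
Adv. Math. 228 (2011), 1466--1502.
\bibitem{FGS} M. Filaseta, A. Granville and A. Schinzel,
Irreducibility and greatest common divisor algorithms for sparse polynomials,
in Number theory and polynomials, London Math. Soc. Lecture Note Ser. 352, 2008, 155--176.
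\bibitem{Fri1} D. Fried,
Flow equivalence, hyperbolic systems and a new zeta function for flows,
Comment. Math. Helv. 57 (1982), 237--259.
\bibitem{Fri2} D. Fried,
Growth rate of surface homeomorphisms and flow equivalence,
Ergodic Theory Dynam. Systems 5 (1985), 539--563.
\bibitem{KKT} E. Kin, S. Kojima and M. Takasawa,
Minimal dilatations of pseudo-Anosovs generated by the magic 3-manifold and their asymptotic behavior,
Algebr. Geom. Topol. 13 (2013), 3537--3602, arXiv:1104.3939.
\bibitem{KL} P. Kleidman and M. Liebeck,
The subgroup structure of the finite classical groups,
London Math. Soc. Lecture Note Ser. 129, 1990.
\bibitem{LMT} M. P. Landry, Y. N. Minsky and S. J. Taylor,
Flows, growth rates, and the veering polynomial,
arXiv:2107.04066.
\bibitem{LRRSV} C. J. Leininger, K. Rafi, N. Rouse, E. Shinkle and Y. Verberne,
Fibered 3-manifolds and Veech groups,
arXiv:2212.13320.
\bibitem{Mas} H. Masai,
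On commensurability of fibrations on a hyperbolic 3-manifold,
Pacific J. Math. 266 (2013), 313--327, arXiv:1210.0382.
\bibitem{Mat} S. Matsumoto,
Topological entropy and Thurston's norm of atoroidal surface bundles over the circle,
J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 763--778.
\bibitem{McM} C. T. McMullen,
Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations,
Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 519--560.
\bibitem{Pen} R. C. Penner,
Bounds on least dilatations,
Proc. Amer. Math. Soc. 113 (1991), 443--450.
\bibitem{Sch} A. Schinzel,
Polynomials with special regard to reducibility, with an appendix by U. Zannier,
Cambridge University Press, 2000.
\bibitem{Ser} J.-P. Serre,
Bounds for the orders of the finite subgroups of $G(k)$,
in Group representation theory, EPFL Press, 2007, 405--450.
\bibitem{Sun} H. Sun,
A transcendental invariant of pseudo-Anosov maps,
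J. Topol. 8 (2015), 711--743.
\bibitem{Thu.norm} W. P. Thurston,
A norm for the homology of 3-manifolds,
Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.
\bibitem{Thu} W. P. Thurston,
On the geometry and dynamics of diffeomorphisms of surfaces,
Bull. Amer. Math. Soc. 19 (1988), 417--431.
\end{thebibliography}
\end{document}
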